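\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Rationality of moduli spaces of plane curves]{Rationality of moduli
spaces of plane curves without machine computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
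B\"ohning, Graf von Bothmer and Kr\"oker showed by large computer
calculations that the moduli space $C(d)$ of plane curves of degree $d$ is
rational with at most $15$ exceptions. We give a proof that can be checked
by hand. It also settles three of the excluded values, $d=23,\,26,\,32$.
\end{abstract}

\maketitle

\section{Introduction}

Write $C(d)=\PP(\Sym^d(\CC^3)^\vee)/\SL_3(\CC)$ for the space of plane curves
of degree $d$ up to projective equivalence. It is known to be rational in
the following cases:
\begin{itemize}
\item $d\le3$ (classical), $d=4$ (\cite{Kat96}), and $d\equiv1$ (mod $4$)
(\cite{Shep}).
\item $d$ large and divisible by $3$ (\cite{Kat89}).
\item $d$ large and prime to $3$ (\cite{BvB}).
\item $d\ne 6,7,8,11,12,14,15,16,18,20,23,24,26,32,48$ (\cite{BBK}).
\end{itemize}
The last result builds on the other three and on machine calculations of
ranks, one degree at a time, for matrices with up to about $20000$ rows.
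We prove it again in Theorem \ref{tMain}, using only the first item of the
list. No matrix has to be written down. The remaining arithmetic consists of
tabulated identities between dimensions, and of a count of lattice points in
six small degrees.

\medskip

Section \ref{sDouble} treats the \emph{double bundle method} of \cite{BK},
with the kind of representations used in \cite{Kat89} and \cite{BBK}. We
replace the rank calculations by a dimension estimate. A torus degeneration
reduces this estimate to counting the zeros of polynomials in two variables.
This will cover $d=10$ and the multiples of $6$.

\medskip

Section \ref{sCov} covers all even $d\ge22$ prime to $3$ by the \emph{method
of covariants} of \cite{Shep} and \cite{BvB}. We use a cubic covariant in
place of their quartic ones. Its nondegeneracy can be read off from four
lines in the plane.

\medskip

Section \ref{sPf} covers all $d\ge19$ with $d\equiv3$ (mod $4$). We apply
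the \emph{two-form trick} (see \cite{Shep}) to the matrix of syzygies of the
apolar ideal of the curve. Section \ref{sAppl} contains the tables and
collects the results.

\section{The Double Bundle Method: Counting Zeros}\label{sDouble}

Put $A=\CC^3$, $G=\SL(A)$, $S^a=\Sym^aA$, $D^a=\Sym^aA^\vee$ and $V=D^d$.
Quotients are birational, and $\sim$ denotes birational equivalence. Recall
that $\PGL_3$ acts generically freely on $\PP(S^a)$ and $\PP(D^a)$ for
$a\ge4$. The \emph{no-name lemma} (\cite{BK}, \cite[\S4.3]{CGR}) says that an
equivariant vector bundle over a variety with a generically free action is
equivariantly trivial over a dense invariant open set. We need two standard
consequences.

\begin{lemma}\label{lNoName}
Let a connected reductive group $\Gamma$ act on a variety $Y$, with generic
stabilizer a central subgroup $Z$. Let $\cE$ be a $\Gamma$-vector bundle on
$Y$ on which $Z\cap[\Gamma,\Gamma]$ acts trivially. Then
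$\cE/\Gamma\sim Y/\Gamma\times\PP^k$ for some $k$.
\end{lemma}

\begin{proof}
Each weight of $Z$ in $\cE$ extends to a character of $\Gamma$. Twist the
weight subbundles by the inverses of these characters and apply the no-name
lemma to $\Gamma/Z$. This shows that $\cE$ is generically the product of $Y$
with a sum of characters. The diagonal torus $T$ of this sum commutes with
$\Gamma$, and $(\cE/\Gamma)/T\sim Y/\Gamma$. A quotient by a torus is
birationally a trivial torus bundle \cite{Ros}.
\end{proof}

\begin{lemma}\label{lStable}
Let $U$ be a $G$-module on which the centre acts by scalars, and suppose that
$\PGL_3$ acts generically freely on $\PP(U)$. Then $\PP(U)/G\times\PP^{18}$
is rational.
\end{lemma}

\begin{proof}
If the centre acts trivially, let $K=\operatorname{End}(A)^{\oplus2}$; then
$K/G$ is rational by \cite{For}. Otherwise let $K=A^{\oplus3}$, so that $K/G$
is a line. Let $\CC^*$ act by scaling $U$. Apply Lemma \ref{lNoName}, with
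$\Gamma=G\times\CC^*$, to both projections of $U\oplus K$.
\end{proof}

Here is the form of the double bundle method that we use. The dimension count
in its proof is the one behind the symmetry of geometric rank \cite{KMZ}.

\begin{theorem}\label{tDouble}
Let $U_1$, $U_2$ be $G$-modules with $\dim U_1=\dim U_2+1\le\dim V-18$, and
$U_1$ as in Lemma \ref{lStable}. If the centre acts trivially on $U_1$,
assume $3\mid d$. Let $\psi$ be an invariant trilinear form on
$V\times U_1\times U_2$ such that
\[
J=\{(u_1,u_2)\,:\,u_1\ne0,\ u_2\ne0,\ \psi(\cdot,u_1,u_2)=0\}
\]
has dimension at most $\dim U_2$. Then $C(d)$ is rational.
\end{theorem}

\begin{proof}
Let $X_i\subset V\times(U_i\setminus0)$ consist of the pairs on which $\psi$
vanishes identically in the remaining variable. For fixed $u_1$ or $u_2$, the
two kernels of the resulting bilinear form differ in dimension by a constant.
Stratifying $U_2$ by the rank of this form gives
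\[
\dim X_2\le\max(\dim J,\dim U_2)+\dim V-\dim U_1<\dim V .
\]
So for general $f\in V$ the form $\psi(f,\cdot,\cdot)$ has maximal rank, and
its kernel is a line in $U_1$. These lines sweep out an irreducible open
subset $X\subset X_1$ of dimension $\dim V+1$.

In the same way, the part of $X_1$ over the image of $J$ in $U_1$ has
dimension at most $\dim J+\dim V-\dim U_2\le\dim V$. The rest of $X_1$ is a
vector bundle $\cE$ over an open subset of $U_1$, and it must meet $X$. With
$\Gamma=G\times(\CC^*)^2$, Lemma \ref{lNoName} now gives
\[
C(d)\sim X/\Gamma\sim\cE/\Gamma\sim\PP(U_1)/G\times\PP^{\dim V-\dim U_1},
\]
which is rational by Lemma \ref{lStable}.
\end{proof}

Write $d=e+m$, with $e\ge4$ and $m$ a positive multiple of $3$. For
$q\le e+1$ let $F_q\subset\Hom(S^e,S^d)$ be the space of differential
operators of order less than $q$. It is isomorphic to
$S^{m+q-1}\otimes D^{q-1}$. Let $W_q$ be the orthogonal complement of
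$F_{q-1}$ in $F_q$ for the $\mathrm{SU}_3$-invariant Hilbert--Schmidt product.
This is the irreducible module with highest weight $(m+q-1,q-1)$, of dimension
\[
a(q)=\tfrac12\,q(q+m)(2q+m).
\]
For a set $Q=\{q_1<\dots<q_k\}$ put $W=\bigoplus_{q\in Q}W_q$. We call
$(m,Q)$ \emph{balanced} if
\begin{equation}\label{eBal}
\sum_{q\in Q}a(q)=\binom{e+2}{2}-1+2\varepsilon,\qquad\varepsilon\in\{0,1\},
\end{equation}
where for $\varepsilon=1$ we also require $3\mid d$, $k\ge2$ and $q_k\ge4$.
We shall apply Theorem \ref{tDouble} to the form $\langle f,z(y)\rangle$ on
$V\times W\times S^e$. Thus we must bound the closed cones
\[
Z_c=\{z\in W\,:\,\dim\ker z\ge c\}.
\]

The weights of the diagonal torus in $W$ are vectors
$\nu=\nu^+-\nu^-\in\ZZ^3$ with sum $m$. Call the sum $j$ of the entries of the
negative part $\nu^-$ the \emph{depth} of $\nu$. The number of vectors of
depth $j$ is
\[
n_0=\binom{m+2}{2},\qquad n_j=3m+6j\quad(j\ge1),
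\]
and $a(q)=\sum_{j<q}n_j(q-j)$. Let $\xi_1,\xi_2,\xi_3$ be the standard basis
of $A$. The operators of weight $\nu$ in $F_q$ are
\[
\xi^{\nu^+}g(\xi_1\partial_1,\xi_2\partial_2,\xi_3\partial_3)\,
\partial^{\nu^-},\qquad\deg g<q-j .
\]
Here we regard $g$ as a polynomial on the affine plane containing the
triangle
\[
\Delta_N=\{\alpha\in\ZZ_{\ge0}^3\,:\,\alpha_1+\alpha_2+\alpha_3=N\},
\qquad N=e-j .
\]
Such an operator kills the $c_j:=\binom{e+2}{2}-\binom{e-j+2}{2}$ monomials not
divisible by $\xi^{\nu^-}$. It sends $\xi^{\alpha+\nu^-}$ to
$g(\alpha)\frac{(\alpha+\nu^-)!}{\alpha!}\xi^{\alpha+\nu^+}$ for
$\alpha\in\Delta_N$. So \emph{the dimension of its kernel is $c_j$ plus the
number of zeros of $g$ in $\Delta_N$.}

Since $\|\xi^\alpha\|^2=\alpha!$, its squared norm is
$\sum_\alpha|g(\alpha)|^2(\alpha+\kappa)!/\alpha!$, where
$\kappa=\nu^++\nu^-$. Let $\cH_p$ be the space of polynomials of degree at
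most $p$ that are orthogonal, for this norm, to all polynomials of degree
less than $p$. Then the weight space of $W$ is
\[
W(\nu)=\bigoplus_{q\in Q,\ q>j}\cH_{q-1-j}.
\]
The \emph{rank} of a set $X\subset\Delta_N$ is the number of conditions it
imposes on $W(\nu)$. Let $r_j(s)$ be the least rank of a set of $s$ points,
taken over all $\nu$ of depth $j$, and put $r_j(s)=0$ for $s\le0$.

\begin{lemma}\label{lTorus}
The codimension of $Z_c$ in $W$ is at least
$\gamma(c):=\sum_jn_j\,r_j(c-c_j)$.
\end{lemma}

\begin{proof}
The set $Z_c\cap W(\nu)$ is a finite union of linear spaces of codimension at
least $r_j(c-c_j)$. Choose a subspace $L_\nu\subset W(\nu)$ of dimension
$r_j(c-c_j)$ that meets it only in $0$. Then $Z_c\cap\bigoplus L_\nu$ is a
closed torus-stable cone containing no weight vector. It is zero by Borel's
fixed point theorem.
\end{proof}

To estimate ranks we use leading forms. For an ideal of colength $s$ on the
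affine plane, let $h(t)$ be the codimension of its space of leading forms of
degree $t$, so that $\sum h(t)=s$. The following facts are due to Macaulay
and Davis (\cite{Dav}; see also \cite{Mig}).
\begin{itemize}
\item[(H1)] Over any field, $h(t)\le t+1$, and $h(t)\le t$ implies
$h(t+1)\le h(t)$. If there are two coprime leading forms of degree $t$, then
$h$ decreases strictly from $t$ on, until it vanishes.
\item[(H2)] For the ideal of a finite set $X\subset\CC^2$, suppose that
$h(t)=h(t+1)=b$ with $1\le b\le t$. Then the polynomials of degree at most $t$
vanishing on $X$ have a greatest common divisor of degree $b$. It vanishes at
$\sum_i\min(h(i),b)$ points of $X$.
\end{itemize}
Every form of degree $p$ is the leading form of an element of $\cH_p$. Hence
\begin{equation}\label{eRank}
\operatorname{rank}X\ \ge\sum_{q\in Q,\ q>j}h(q-1-j).
\end{equation}

\begin{lemma}\label{lBound}
Let $\delta_q$ be the number of $i\in\{0,\dots,q-1\}$ for which
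\[
\theta(q,i):=\binom q2+i(e+2-q)=c_i+\binom{q-i}{2}
\]
is less than $c$. Then $\gamma(c)\ge\sum_{q\in Q}a(\delta_q)$.
\end{lemma}

\begin{proof}
Let $X\subset\Delta_N$ have $c-c_j$ points. Polynomials of degree at most $N$
interpolate on $\Delta_N$, so $h(t)=0$ for $t>N$. If $b=h(q-1-j)$ is less than
$q-j$, then (H1) gives $c-c_j\le\binom{q-j}{2}+b(e+2-q)$, that is,
$c\le\theta(q,j+b)$. So in every case $b\ge\delta_q-j$. By \eqref{eRank},
$\gamma(c)\ge\sum_q\sum_{j<\delta_q}n_j(\delta_q-j)=\sum_qa(\delta_q)$.
\end{proof}

\begin{corollary}\label{cGamma}
If $(m,Q)$ is balanced and $\gamma(c)\ge c+\varepsilon$ for
$1\le c\le c_{q_k-1}$, then $C(d)$ is rational.
\end{corollary}

\begin{proof}
For $c>c_{q_k-1}$ we have $\delta_q=q$ for all $q\in Q$, so $Z_c=0$. Therefore
$\dim J\le\dim W-\varepsilon$. Take $(U_1,U_2)=(S^e,W)$ if $\varepsilon=0$,
and $(W,S^e)$ if $\varepsilon=1$. Then $\dim V-\dim U_1\ge3d-1>18$.

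It remains to check generic freeness on $\PP(W)$ when $\varepsilon=1$. A
general point of $\PP(W_{q_k})$ defines a smooth surface with ample canonical
class in the flag variety. Its stabilizer in $\PGL_3$ is therefore finite.
This finite group acts faithfully, hence generically freely, on
$\PP(W_{q_1})$.
\end{proof}

For very small sets we need the Hahn basis of $\cH_p$ (\cite{KM}; see
\cite[\S2.3]{Xu}). Write $(x)_t$ and $[x]_t$ for the rising and falling
factorials. The basis consists of the products $H_iR_{p,i}$, $0\le i\le p$,
where
\begin{align}
H_i&=\sum_t(-1)^t\binom{i+\kappa_1}{i-t}\binom{i+\kappa_2}{t}
[\alpha_1]_t[\alpha_2]_{i-t},\notag\\
R_{p,i}&=\sum_{t=0}^{p-i}(-1)^t\binom{p-i}{t}
\frac{(p+i+|\kappa|+2)_t}{(\kappa_3+1)_t\,[N-i]_t}\,[\alpha_3]_t .\label{eR}
\end{align}
The coordinates may be numbered in any way. Call a line on which one
coordinate is constant a \emph{row}. On the row $\alpha_1+\alpha_2=b$ the
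polynomial $H_i$ has degree $i$, and $H_0,\dots,H_b$ are orthogonal for a
positive weight. Likewise $R_{p,i}$ is an orthogonal polynomial for a positive
weight on $\{0,\dots,N-i\}$.

\begin{lemma}\label{lFree}
The space $\cH_p$ has no common zero $\alpha\in\Delta_N$, unless $p=1$ and
$(|\kappa|+3)\alpha_l=N(\kappa_l+1)$ for $l=1,2,3$.
\end{lemma}

\begin{proof}
Suppose first that $b=\alpha_1+\alpha_2\le p$ for some numbering. Then
$H_b(\alpha)$ has exactly one non-zero term. Also $R_{p,b}(\alpha)\ne0$,
because $\alpha_3=N-b$ is an endpoint of the interval of orthogonality.

Otherwise, consecutive orthogonal polynomials $H_{p-1}$, $H_p$ do not both
vanish at $\alpha$. A common zero must then satisfy $R_{p,p-1}=0$ for every
numbering, that is, $(2p+|\kappa|+1)\alpha_l=(N-p+1)(\kappa_l+1)$ for all $l$.
Adding these three equations gives $p=1$.
\end{proof}

\begin{proposition}\label{pCrit}
Let $(m,Q)$ be balanced, with $k\ge2$ or $(d,m)=(10,3)$. Then $C(d)$ is
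rational provided that
\begin{equation}\label{eCrit}
i\,n_0>\binom{q_{i+1}}{2}\ \ (1\le i<k),\qquad k\,n_0>e+\binom{q_k}{2},
\qquad 3k(m+k-1)\ge e .
\end{equation}
\end{proposition}

\begin{proof}
We show that $\gamma(c)>c$ for $1\le c\le c_{q_k-1}$. Put
$\delta=\delta_{q_k}$, so that $\delta<q_k$.

Suppose $\delta=0$, and let $i<k$ be the number of $q\in Q$ with
$\binom q2<c$. Lemmas \ref{lBound} and \ref{lFree} give
$\gamma(c)\ge\max(i,1)\,n_0>\binom{q_{i+1}}{2}\ge c$.

Suppose $\delta\ge1$. Then $c\le\binom{q_k}{2}+\delta e$, and
$\delta_q\ge\min(q,\delta)$ for all $q\in Q$. Hence
\[
\gamma(c)\ge\sum_{i=1}^{\delta}b(i)\,\#\{q\in Q:q\ge i\},\qquad
b(i)=a(i)-a(i-1)=n_0+3(i-1)(m+i).
\]
The first term is $kn_0>e+\binom{q_k}{2}$, so it suffices to show that every
term is at least $e$. For $i\ge k$ this follows from $b(k)\ge3k(m+k-1)$. For
$i\le k$ the term is at least $b(i)(k+1-i)$. The quadratic $b$ has real
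negative roots, so this function is log-concave on $[1,k]$. It is at least
$e$ at both ends, hence throughout.
\end{proof}

\section{The Method of Covariants: Four Lines}\label{sCov}

For even $d$ the rule
\[
\phi(u^d,v^d,w^d)=\det(u,v,w)^{d-2}\,u^2v^2w^2\qquad(u,v,w\in A^\vee)
\]
defines a symmetric trilinear equivariant map $V^3\to D^6$. Write
$\phi(f)=\phi(f,f,f)$. Let $d\ge22$, and let $L=x_1^{d-8}D^8\subset V$, where
$x_1,x_2,x_3$ are the coordinates on $A$.

\begin{lemma}\label{lLines}
We have $\phi(L,L,V)=0$, and $\phi(f,f,L)=D^6$ for general $f$.
\end{lemma}

\begin{proof}
The value of $\phi$ on three monomials is a multiple of their product divided
by $(x_1x_2x_3)^{d-2}$. If two of them lie in $L$, the exponent of $x_1$ would
be at least $d-14>6$. This proves the first claim.

For the second claim one example suffices. Take $f=u_1^d+\dots+u_4^d$ for four
general lines $u_i$, meeting in six points $p_{ij}$. Up to a non-zero constant,
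\[
\phi(f,f,l)=\sum_{i<j}u_i^2u_j^2\,\partial_{p_{ij}}^{d-2}l .
\]
Prescribing the conic $\partial_p^{d-2}l$ is the same as prescribing the
$2$-jet of $l$ at $p$. An octic with triple points at all $p_{ij}$ contains
the four lines, and the residual quartic passes through the six points. Such
octics form a space of dimension $9=45-36$. So the six jets of an octic are
arbitrary. As $x_1(p_{ij})\ne0$, the same holds for $l\in L$. Hence
$\phi(f,f,L)=\sum u_i^2u_j^2D^2$.

The ideal $(u_1^2u_2^2,u_1^2u_3^2,u_2^2u_3^2)$ is the intersection of
$(u_2^2,u_3^2)$, $(u_1^2,u_3^2)$ and $(u_1^2,u_2^2)$. These define three
disjoint schemes of length $4$, and conics restrict onto each of them. The
form $u_i^2u_4^2$ is a unit on the $i$-th scheme and zero on the other two.
So the sum is all of $D^6$.
\end{proof}

\begin{theorem}\label{tCov}
If $d\ge22$ is even and prime to $3$, then $C(d)$ is rational.
\end{theorem}

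\begin{proof}
Twist the action of $\GL_3$ on $V$ by a power of the determinant, so that the
scalars act with weight $\pm1$. Then $C(d)\sim V/\GL_3$. Let $K$ be whichever
of $A^{\oplus3}$ and $(A^\vee)^{\oplus3}$ has the same weight, and let
$b\in K$ be a basis.

By Lemma \ref{lLines}, $\phi$ is dominant. Fix a general $f_0\in V$ and put
$w_0=\phi(f_0)$. The kernel $L'$ of $\phi(f_0,f_0,\cdot)$ on $L$ has dimension
$45-28=17$. By the no-name lemma there is a $\PGL_3$-equivariant rational map
$\lambda\colon\PP(D^6)\dashrightarrow\Hom(V,K)$ with any prescribed value at
$w_0$. Choose it so that $\lambda(w_0)$ maps $f_0$ to $b$, and $L'$ onto $K$.

Let $\Sigma=\{f:\lambda(\phi(f))f=b\}$. Since $\GL_3$ acts simply transitively
on bases, $\GL_3\times\Sigma$ is isomorphic to an open subset of $V$. So
$\Sigma$ is irreducible and birational to $C(d)$. By Lemma \ref{lLines}, the
fibre of $\Sigma\to V/L\times D^6$, $f\mapsto(f+L,\phi(f))$, over $(f+L,w)$ is
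given by the equations
\[
3\phi(f,f,l)=w-\phi(f),\qquad\lambda(w)l=b-\lambda(w)f\qquad(l\in L).
\]
They are linear in $l$, and independent at $(f_0,w_0)$. Thus a non-empty open
subset of $\Sigma$ is an affine bundle over an open subset of $V/L\times D^6$.
\end{proof}

\section{The Two-Form Trick: Pfaffians}\label{sPf}

Let $d=2n-3$ with $n\ge5$ odd. For a vector space $B$ put
$\cM(B)=S^2\otimes\Lambda^2B$, the space of skew matrices of quadrics in
$R=\Sym A$. Let $\dim B=n$. Skew matrices of corank at least $3$ have
codimension $3$. So for general $M\in\cM(B)$ the vector $P$ of submaximal
Pfaffians vanishes nowhere on $\PP^2$. By the Buchsbaum--Eisenbud theorem
\cite{BE},
\[
0\to R(-2n)\xrightarrow{\ P\ }R(-n-1)^n\xrightarrow{\ M\ }R(1-n)^n
\xrightarrow{\ P^t\ }R
\]
is then the minimal resolution of an Artinian Gorenstein ring with socle in
degree $d$. Its ideal is the annihilator of a unique $[f_M]\in\PP(V)$. (See
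\cite{Sch} for the analogous description of quartics.)

\begin{lemma}\label{lPf}
The map $M\mapsto[f_M]$ induces a $G$-equivariant birational map
$\cM(B)/\GL(B)\dashrightarrow\PP(V)$. The generic stabilizer in $\GL(B)$ is
$\{\pm1\}$.
\end{lemma}

\begin{proof}
The entries of $P$ are linearly independent, so a constant matrix with
eigenvector $P$ is scalar. This gives the stabilizer. Suppose that $M$ and $M'$
define the same ideal. After a change of basis their Pfaffian vectors are
proportional, and then $M'=Mg$ for a constant matrix $g$. From $M'P=0$ we see
that $P$ is an eigenvector of $g$, so $M'$ is a multiple of $M$. Thus the
fibres are orbits. Finally $6\binom n2-n^2=2n^2-3n=\dim\PP(V)$.
\end{proof}

\begin{theorem}\label{tPf}
If $d\equiv3$ (mod $4$) and $d\ge19$, then $C(d)$ is rational.
\end{theorem}

\begin{proof}
We show that $C(d)\sim C(d-12)\times\PP^k$. Comparing dimensions gives $k>18$,
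so Lemma \ref{lStable} then applies. By Lemma \ref{lPf},
$C(d)\sim\cM(B)/(G\times\GL(B))$. We normalize $M$ step by step. Each step
replaces the space by a slice and the group by the stabilizer of that slice,
so it does not change the quotient.

\emph{Step 1.} Through $\cM(B)\subset\Lambda^2(A\otimes B)$, each $M$ is a
two-form on the odd-dimensional space $\Hom(B,A^\vee)$. Write
$B=A^\vee\oplus B_1$, and let $y$ be the first projection. Put
$e_{ij}=\xi_i\otimes x_j$. The element
\[
\sum\xi_i\xi_j\otimes x_i\wedge x_j=\sum(e_{ii}\wedge e_{jj}+e_{ji}\wedge e_{ij}),
\qquad(i,j)=(1,2),(2,3),(3,1),
\]
of $\cM(A^\vee)$ has kernel spanned by the identity. Add to it the product of
a smooth conic with a nondegenerate element of $\Lambda^2B_1$. The result has
kernel $\CC y$. So the kernel of a general $M$ is spanned by a surjection,
which we may take to be $y$.

Let $E$ be the kernel of the contraction $S^2\otimes A^\vee\to A$, and note
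that $\cM(A^\vee)=S^3\oplus\mathfrak{sl}_3$. The matrices killing $y$ form the
linear space
\[
S^3\ \oplus\ (E\otimes B_1)\ \oplus\ \cM(B_1).
\]
The group is now $(G\times\CC^*\times\GL(B_1))\ltimes\Hom(A^\vee,B_1)$.

\emph{Step 2.} The first component $g\in S^3\subset E\otimes A^\vee$ defines a
map $\iota_g\colon A\to E$. An element $u\in\Hom(A^\vee,B_1)=A\otimes B_1$
fixes $g$, and adds $(\iota_g\otimes1)u$ to the second component.

A smooth cubic $g$ and its Hessian $g'$ are linearly independent. By the Hesse
normal form, both are fixed by a Heisenberg subgroup of $G$, which acts
irreducibly on $A$. Hence $\iota_g\oplus\iota_{g'}$ is injective, by Schur's
lemma. The variety $Y_0\subset\PP(S^3)$ of smooth cubics is affine and $G$ is
reductive. So there is an equivariant splitting of vector bundles on $Y_0$,
\[
E=\iota_g(A)\oplus\iota_{g'}(A)\oplus\mathcal F .
\]
There is exactly one $u$ that kills the part of the second component in
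$\iota_g(A)\otimes B_1$, and we apply it. The part in
$\iota_{g'}(A)\otimes B_1$ is, up to a scalar, a general map $A^\vee\to B_1$.
Write $B_1=A^\vee\oplus B_2$ and require this map to be a multiple of the
inclusion. The group is now $\Gamma\ltimes\Hom(B_2,A^\vee)$, where
$\Gamma=G\times(\CC^*)^2\times\GL(B_2)$.

\emph{Step 3.} Let $M_2\in\cM(B_2)$ be the last diagonal block of $M$. Let
$Y_1\subset\cM(B_2)$ be the affine open set on which some fixed non-constant
semi-invariant of $\Gamma$ does not vanish. (Such semi-invariants exist,
because $\cM(B_2)/\Gamma\sim C(d-12)$ is not a point.) A matrix with linearly
dependent columns lies in the nullcone of $\SL(B_2)$, hence not in $Y_1$.

So over $Y_1$ the group $\Hom(B_2,A^\vee)$, which fixes $M_2$, acts on the
block of $\cM(B_1)$ in $S^2\otimes A^\vee\otimes B_2$ freely, by translations
along a subbundle. Choose a $\Gamma$-equivariant complement to this subbundle
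and require the block to lie in it. What remains is a vector bundle $\cE$ on
$Y_0\times Y_1$, and $C(d)\sim\cE/\Gamma$.

By Lemma \ref{lPf}, and since $d-12\ge4$, the generic stabilizer $Z$ of
$\Gamma$ on $Y_1$ consists of the central elements $(\zeta,t_1,t_2,t)$ with
$(\zeta t)^2=1$. Such an element lies in $[\Gamma,\Gamma]$ only if $t_1=t_2=1$
and $t^{n-6}=1$. Then $\zeta t$ has odd order, so $t=\zeta^{-1}$. The element
thus acts by $\zeta$ on $A$ and by $\zeta^{-1}$ on $B$, hence trivially on
$\cM(B)$. Apply Lemma \ref{lNoName} to $\cE\to Y_0\times Y_1$ and to
$S^3\times Y_1\to Y_1$. As $(Y_0\times Y_1)/\Gamma\sim(S^3\times Y_1)/\Gamma$,
we obtain $C(d)\sim Y_1/\Gamma\times\PP^k\sim C(d-12)\times\PP^k$.
\end{proof}

\section{Applications to Moduli of Plane Curves}\label{sAppl}

After Theorems \ref{tCov} and \ref{tPf}, we are left with $d=10$ and the
multiples of $6$. For these we use Section \ref{sDouble}.

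\medskip
\noindent\textbf{The general case.}
For $d=10$ take $m=3$ and $Q=\{2\}$. Then $a(2)=35=\binom92-1$, and
Proposition \ref{pCrit} applies.

Table \ref{tSingle} lists balanced pairs satisfying \eqref{eCrit}. For
instance, its first entry says that $270+442+665=\binom{53}{2}-1$. Each set $Q$
in Table \ref{tFam} satisfies
\[
\sum q=144,\qquad\sum q^2=8t+12,\qquad\sum q^3=\tfrac12t(t+3).
\]
Hence $\sum a(q)=\binom{12m+t+2}{2}-1$ identically in $m$, and $(m,Q)$ is
balanced for $d=13m+t$. The inequalities \eqref{eCrit} hold at $d=d_0$ and
persist as $m$ grows. So this entry covers $d_0$, $d_0+78$, $d_0+156,\dots$.
The thirteen values $d_0$ represent all multiples of $6$ modulo $78$. Together
the two tables cover every multiple of $6$ from $60$ on, except $78$ and $84$.

\begin{table}[p]
\footnotesize
\begin{tabular}{|l|l||l|l|}\hline
$d$&$Q$&$d$&$Q$\\ \hline\hline
60&3--5&270&1, 3, 5--11, 14--16\\
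66*&1, 3, 4, 6&276&4, 5, 7, 10, 11, 13--15, 17\\
72&1, 2, 4, 5 \ ($m=12$)&282&2, 5, 7, 10, 12--14, 16, 17\\
90&3, 6, 9&288&2--8, 12, 13, 15--17\\
96*&4, 7, 9&294&4--6, 10--14, 16, 17\\
102&1--5, 7--9 \ ($m=6$)&300&1, 2, 4--6, 11, 13--16, 18\\
108&1, 4, 5, 8, 9&306&2, 4--6, 10, 13, 14, 16--18\\
114&2, 4--7, 9&312&1, 4, 5, 9, 11, 13, 14, 16--18\\
120*&4, 6, 9, 10&318&1, 2, 6--8, 11, 13, 15--18\\
126&1--3, 5, 6, 9, 10&324&1, 3, 7--11, 13--15, 17, 18\\
132&4, 5, 8--10&330&1, 4--6, 8--17\\
138&1, 3--5, 7, 8, 11, 12 \ ($m=6$)&336&1, 6--11, 14--18\\
144&1, 3, 6, 8, 9, 12&342&1--3, 7, 11--18\\
150&2--4, 6, 9--11&348&1, 2, 5--13, 15--18\\
156&1, 3, 6, 9, 11, 12&354&4, 6, 8, 10--18\\
162*&1, 3, 7, 10--12&360&1--6, 9--12, 14, 16--19\\
168*&1, 3, 6, 7, 10--12&366*&1--7, 9--11, 13, 14, 16--19\\
174&1--11&372&5, 8--10, 13--19\\
180&3, 6, 8--10, 15&378&3--6, 8--14, 16--19\\
186&1, 2, 4, 7--9, 12, 14&384*&1, 3--5, 10--19\\
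192&1--4, 6, 9, 14, 15&396&1--4, 6--14, 17--20\\
198&4, 6, 8--10, 12, 14&402&1, 4, 6, 8, 9, 12, 14--20\\
204&6--11, 15&408&1, 3, 6, 9, 11, 13--20\\ \cline{1-2}
210&1, 2, 4, 7, 9, 11, 14, 15&414&2, 3, 6--10, 13--20\\
216&2, 3, 6, 9--11, 13, 15&420&6, 8--10, 12--20\\
222&2, 3, 5, 7, 8, 10, 12, 13, 15&426*&4, 7, 9--20\\
228&1, 4--6, 8, 9, 12, 14, 16&438&1, 4--6, 10, 11, 14--21\\
234&2, 4, 7--10, 12, 14, 15&450&1, 3, 4, 7--9, 11, 12, 14--21\\
240&1--4, 6, 8--14&462&3--5, 9--21\\
246&1, 5--7, 9--12, 14, 15&474&1, 2, 4--6, 8--11, 15--22\\
252&4, 5, 8--10, 12--15&486*&1, 3--7, 9--11, 14--22\\
258&1, 2, 4, 5, 8, 9, 13--16&498*&3, 6, 7, 10--22\\
264&1, 4, 5, 7, 8, 11, 12, 14--16&540&2--5, 7--10, 13, 14, 16, 17, 19--24\\ \hline
\end{tabular}
\medskip
\caption{Balanced pairs. Here $m=9$ unless stated otherwise, and an asterisk
marks $\varepsilon=1$.}\label{tSingle}
\end{table}

\begin{table}[ht]
\footnotesize
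\begin{tabular}{|c|c|l|}\hline
$t$&$d_0$&$Q$\\ \hline\hline
273&390&3, 4, 5, 7, 9, 11, 12, 15, 18, 19, 20, 21\\
276&432&1, 5, 6, 7, 9, 11, 12, 15, 17, 18, 21, 22\\
285&480&3, 6, 8, 10, 11, 13, 14, 16, 18, 21, 24\\
288&444&2, 3, 4, 6, 9, 10, 14, 15, 18, 20, 21, 22\\
300&456&1, 2, 3, 7, 9, 11, 12, 15, 18, 21, 22, 23\\
309&504&2, 3, 6, 9, 10, 14, 15, 18, 20, 22, 25\\
333&528&2, 3, 4, 6, 7, 14, 18, 20, 21, 24, 25\\
336&492&1, 6, 8, 11, 12, 16, 17, 22, 24, 27\\
357&552&1, 11, 12, 14, 16, 17, 18, 24, 31\\
360&516&1, 2, 8, 10, 12, 15, 18, 25, 26, 27\\
369&564&3, 5, 11, 13, 15, 19, 22, 27, 29\\
381&576&4, 5, 8, 9, 16, 23, 24, 27, 28\\
384&618&4, 5, 6, 11, 16, 21, 26, 27, 28\\ \hline
\end{tabular}
\medskip
\caption{Families of balanced pairs, with $d=13m+t$.}\label{tFam}
\end{table}

\begin{remark}
In \cite{BBK} the range $d\ge210$ is quoted from \cite{Kat89}. A reader who
accepts that quotation needs only the first $23$ entries of Table
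\ref{tSingle}, and can ignore Table \ref{tFam}. We include the rest because
the arXiv version of \cite{BvB} gives Katsylo's published bound as $1821$. It
also reports that he used congruences modulo $39$, so families like those of
Table \ref{tFam} should presumably be credited to him.
\end{remark}

\medskip
\noindent\textbf{The cases $d=30,36,42,54,78,84$.}
Take $m=3$ and the sets $Q$ below. They are balanced, with $\varepsilon=1$
only for $d=54$. Here $n_0,n_1,n_2,n_3=10,15,21,27$. The inequalities
\eqref{eCrit} fail, so we verify Corollary \ref{cGamma} directly.

In the last column the first number is a lower bound for $\gamma(1)$, and the
number following $b$ is a lower bound for $\gamma(b+1-\varepsilon)$. This
suffices, because $\gamma$ is non-decreasing.
\begin{center}\footnotesize
\begin{tabular}{|c|l|c|l|}\hline
$d$&$Q$&$c_{q_k-1}$&lower bounds for $\gamma$\\ \hline\hline
30&6&130&10, \textbf{20}, \textbf{30}, 45, \textbf{60}, 81, 108, 260\\
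36&2, 4, 6&160&10, 20, 30, \textbf{40}, 80, 197\\
42&4, 5, 6&190&10, 20, 30, \textbf{40}, 55, 105, 243\\
54&1, 3, 4, 9&388&10, 30, \textbf{50}, \textbf{60}, 90, 115, 207, 399\\
78&2, 4, 6, 8, 10&648&10, 20, 30, 40, \textbf{50}, \textbf{80}, 100, 150, 175, 313, 969\\
84&1, 2, 3, 5, 13&918&10, 40, \textbf{50}, \textbf{70}, \textbf{90}, 125,
\textbf{165}, 196, 242, 288, 434, 791, 2311\\ \hline
\end{tabular}
\end{center}
The initial entries $10$ come from Lemma \ref{lFree}. So do $45$, $81$, $108$
for $d=30$ and $55$ for $d=42$: each adds $n_j$ to its predecessor, for a new
depth $j$. The other plain entries are given by Lemma \ref{lBound}. We now
prove the bold ones.

A line that is not a row contains at most $N/2+1$ points of $\Delta_N$, since
some coordinate moves along it in steps of at least $2$. Suppose that $X$ has
more than $N/2+1$ collinear points. They then lie on a row, say with
$\alpha_3$ constant, and there are at least $q_k$ of them. So the rank of $X$
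is at least the number of $i$ for which some $R_{p,i}$ with
$\cH_p\subset W(\nu)$ is non-zero on this row.

We always have $R_{p,p}=1$. Moreover, by \eqref{eR}, $R_{p,i}\equiv1$ modulo
any prime $\ell$ that divides $p+i+|\kappa|+2$ to a higher power than it
divides $(\kappa_3+1)_{p-i}[N-i]_{p-i}$. This gives the following lower bounds
$\rho$ for the rank of such a set $X$.
\begin{center}\footnotesize
\begin{tabular}{|c|c|l|c|}\hline
$d$&depth&$(p,i;\ell)$&$\rho$\\ \hline\hline
30&0&$(5,4;7)$, $(5,1;11)$&3\\
36&0&$(5,4;7)$&4\\
42&0&$(5,1;11)$&4\\
54&0&$(8,4;17)$, $(8,6;19)$&6\\
78&0&$(3,2;5)$, $(5,4;7)$, $(9,8;11)$&8\\
84&0&$(12,5;11)$, $(12,6;23)$, $(12,9;13)$, $(12,10;3)$&9\\
84&1&$(11,5;23)$&5\\ \hline
\end{tabular}
\end{center}

For $d\ne30$ the bold entries follow from the claims in the next table. Let
$X$ be a counterexample with $s$ points. Then \eqref{eRank} and (H1) force the
condition shown, which bounds $x=\sum_t\max(h(t)-1,0)$. By (H2), $X$ has $s-x$
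collinear points. In each case $s-x>N/2+1$. So the rank is at least $\rho$, a
contradiction.
\begin{center}\footnotesize
\begin{tabular}{|c|l|l|c|}\hline
$d$&claim&a counterexample has&$x\le$\\ \hline\hline
36&$r_0(31)\ge4$&$h(1)=1$&0\\
42&$r_0(31)\ge4$&$h(3)=1$&3\\
54&$r_0(30)\ge5$, \ $r_0(50)\ge6$&$h(3)=1$&3\\
78&$r_0(41)\ge5$&$h(1)=1$&0\\
78&$r_0(51)\ge8$&$h(5)=1$&10\\
84&$r_0(41)\ge5$&$h(1)=1$, $h(12)=0$, already impossible&--\\
84&$r_0(51)\ge7$&$h(4)=1$&6\\
84&$r_0(71)\ge9$&$h(4)\le2$, $h(12)\le1$&14\\
84&$r_1(44)\ge5$&$h(1)=1$&0\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent\textbf{The bold entries for $d=30$.}
We need $r_0(11)\ge2$, $r_1(18)\ge2$ and $r_0(21)\ge3$. In depths $0$ and $1$
the weight space is $\cH_p$, with $(N,p,|\kappa|)=(27,5,3)$ and $(26,4,5)$
respectively. Number the coordinates so that $\kappa_3\ge1$. Then
$2p+\kappa_1+\kappa_2\le12$.

Reduce the basis $[N-i]_{p-i}H_iR_{p,i}$ modulo $13$. We have
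$p+i+|\kappa|+2=15-p+i$. So for $i\le p-2$ the last surviving term of
\eqref{eR} is the one with $t=p-2-i$. Up to units, the leading forms of the
reduced basis are therefore
\[
H_i^\circ\,(\alpha_1+\alpha_2)^{p-2-i}\ \ (i\le p-2),\qquad
H_{p-1}^\circ\,(\alpha_1+\alpha_2),\qquad H_p^\circ ,
\]
where $H_i^\circ$ is the leading form of $H_i$, a homogenized Jacobi
polynomial. Its value $\binom{2i+\kappa_1+\kappa_2}{i}$ at $(-1,1)$ is prime to
$13$. So are the outer coefficients of the three-term recurrence of the Jacobi
polynomials, which are products of positive integers at most $12$. Hence the
first $p-1$ forms are a basis of the forms of degree $p-2$, and the last two
are coprime.

Let $X$ have $s$ points, and reduce its ideal in
$\ZZ_{(13)}[\alpha_1,\alpha_2]$ modulo $13$. The colength remains $s$, and the
rank cannot increase. Let $\bar h$ belong to the reduced ideal. The reduced
rank is at least $\bar h(p-2)$. It is at least $\bar h(p-2)+1$ unless both
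coprime forms are leading forms of the reduced ideal, and in that case
$\bar h$ decreases strictly from $p$ on. By (H1), rank at most $1$ thus forces
$s\le9$. This proves the first two claims.

Now let $p=5$ and $s=21$, and suppose that the rank is at most $2$. The same
alternative shows that $\bar h(3)=1$ and that both ranks equal $2$. Let
$K\subset\cH_5$ be the subspace vanishing on $X$. Its reduction then contains
a polynomial of degree $5$, and three cubics with independent leading forms.

In characteristic $0$ we have $h(5)\le2$ and $s>18$. So by (H2) the elements
of $K$ have a non-constant common factor $g$, which we take integral and
primitive. Because of the polynomial of degree $5$, the degree of $g$ does not
drop modulo $13$. Because of the three cubics, $g$ is linear, and the
reduction of $K/g$ contains three quadrics with independent leading forms.
Hence at most $3$ points of $X$ lie off the line $g=0$. The line carries at
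least $18>N/2+1$ points, so the rank is at least $\rho=3$. This contradiction
proves the third claim.

\medskip

We have now treated $d=10$ and all multiples of $6$ from $30$ on, except $48$.
Theorem \ref{tCov} gives the other even $d\ge22$, and Theorem \ref{tPf} gives
$d\equiv3$ (mod $4$) from $19$ on. Adding the quoted cases $d\le4$ and
$d\equiv1$ (mod $4$), we recover the theorem of \cite{BBK}, together with the
degrees $23$, $26$ and $32$.

\begin{theorem}\label{tMain}
The space $C(d)$ is rational for every $d$ outside the list
\[
6,\ 7,\ 8,\ 11,\ 12,\ 14,\ 15,\ 16,\ 18,\ 20,\ 24,\ 48 .
\]
\end{theorem}

\end{document}
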